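\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Err}{\operatorname{Err}}\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[KP-II approximation with random masses]{KP-II approximation for a scalar FPU system\\ with random masses on a 2D square lattice}
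\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study long waves of small amplitude in a scalar Fermi--Pasta--Ulam (FPU) system on $\Z^2$ with independent, identically distributed masses. The disorder need not be small. We prove that the Kadomtsev--Petviashvili (KP-II) equation describes these waves with high probability, for every direction and every initial profile in $H^6(\R^2)$. The usual scales have to be renormalized by powers of $\log(1/\eps)$, where $1/\eps$ is the wavelength. For localized profiles and fixed disorder, the relative error is of order $(\log(1/\eps))^{-1/2}$, and this order is optimal. Without the renormalization, the KP-II prediction is wrong for any fixed disorder. The key step is a critical Strichartz estimate for the wave scattered by the masses.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the scalar Fermi--Pasta--Ulam (FPU) system
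\begin{equation}\label{fpu}
m_x\,\partial_t^2q_x=\sum_{j=1,2}\big[W'(q_{x+e_j}-q_x)-W'(q_x-q_{x-e_j})\big],\qquad x\in\Z^2 .
\end{equation}
Here $q_x(t)\in\R$ is the displacement of a particle of mass $m_x$, and $e_1,e_2$ are the coordinate vectors. The system conserves the energy
$$
\sum_{x\in\Z^2}\Big[\tfrac12m_x(\partial_tq_x)^2+W(q_{x+e_1}-q_x)+W(q_{x+e_2}-q_x)\Big].
$$
As in \cite{PS}, we take $W'(u)=u-u^2$. The masses are
$$
m_x=1+\sigma\zeta_x,\qquad 0\le\sigma\le\sigma_*,
$$
where the $\zeta_x$ are bounded i.i.d.\ random variables of mean zero and variance one, and $1+\sigma_*\zeta_x\ge m_*>0$. After normalizing the mean, this covers every mass distribution with compact support in $(0,\infty)$. The homogeneous lattice is the case $\sigma=0$.

For the homogeneous chain, the Korteweg--de Vries (KdV) approximation was justified in \cite{SW}; see \cite{HJ,KL} for recent progress. In two dimensions, the Kadomtsev--Petviashvili (KP-II) equation was derived formally in \cite{DEWZ}. It was justified on periodic lattices in \cite{GP} and for special directions on $\Z^2$ in \cite{HP}. Pelinovsky and Schneider \cite{PS} treated oblique directions for \eqref{fpu} with $\sigma=0$. Their theorem needs $H^9$ profiles with constraints on antiderivatives. It also assumes that a linearized KP-II equation has a solution with the same properties, which they left open for decaying profiles.

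Much less is known for random masses. McGinnis and Wright \cite{MW} justified the KdV equation for random chains under a condition that excludes independent masses. McGinnis \cite{McG} derived the wave equation from the harmonic lattice on $\Z^2$ with independent masses. Other linear results concern long-time homogenization \cite{BG} and the kinetic limit at weak disorder \cite{LS}. We are not aware of a published KP approximation theorem for a disordered lattice. The obstacle is Rayleigh scattering, which damps planar waves of wave number $\eps$ at a rate of order $\eps^3$, cf.\ \cite{GS}. This is exactly the inverse of the KP-II time scale.

Our aim is to extend the approximation result of \cite{PS} to all $\sigma\in[0,\sigma_*]$ and to remove its additional hypotheses. Theorem \ref{main} shows that the same KP-II equation applies in every direction, to every $H^6$ profile, on any bounded interval of slow time. The amplitude $\eps^2$ and the time scale $\eps^{-3}$ must be replaced by $\eps^2\Lambda$ and $\eps^{-3}/\Lambda$, where $\Lambda-1$ is an explicit multiple of $\sigma^2\log(1/\eps)$. The disorder contributes a relative error of the exact order $\sigma\Lambda^{-1/2}$. Corollary \ref{cor} shows that the renormalization is necessary. For $\sigma=0$ our result is unconditional, but its rate is weaker than the conditional rate in \cite{PS}.

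Our resolvent estimates adapt the method of Black, Drogin and Hern\'andez \cite{BDH} for the Anderson model to the bottom of the acoustic spectrum. The modified energy is of the type used in \cite{SW,HP,PS}. The main new point is the control of the scattered wave inside the nonlinearity, where no factor that grows with $1/\eps$ may be lost.

Section \ref{s2} introduces the strain variables and collects facts on the homogeneous lattice. In Section \ref{s3} we derive the KP-II equation, estimate the residual and state the theorem. Sections \ref{s4} and \ref{s5} deal with the random resolvent and the scattered wave. The proof is completed by energy estimates in Section \ref{s6}. Section \ref{s7} compares the result with the classical scaling.

\section{Strain variables and the homogeneous lattice}\label{s2}

The strain variables are $(\nabla q,\dot q)$, where $(\nabla_jq)_x=q_{x+e_j}-q_x$. The operator $\Omega^2:=\nabla^*\nabla$ has the symbol
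$$
\Omega(k)^2=4\sin^2(k_1/2)+4\sin^2(k_2/2),\qquad k\in[-\pi,\pi)^2 .
$$
With $M=1+\sigma\zeta$ and componentwise squares, \eqref{fpu} becomes
\begin{equation}\label{fpu2}
M\ddot q+\Omega^2q=\nabla^*\big((\nabla q)^2\big).
\end{equation}
This is an ordinary differential equation for $(q,\dot q)$ in $\ell^2\times\ell^2$. Its solutions continue as long as the strain variables stay bounded in $\ell^2$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^2)$ and $\|\cdot\|=\|\cdot\|_2$. The scalar product is antilinear in its first entry. We set
$$
\cE[u]=\tfrac12\la\dot u,M\dot u\ra+\tfrac12\|\nabla u\|^2 .
$$

\begin{lemma}\label{free}
{\rm(a)} There is $g_0\in\R$ such that, for small $E\in\C\setminus[0,\infty)$,
$$
(\Omega^2-E)^{-1}_{00}=g_0-\tfrac1{4\pi}\log(-E)+O\big(|E|\log(1/|E|)\big).
$$
{\rm(b)} For $\chi\in C_c^\infty(0,\infty)$ and small $\rho>0$,
$$
\Big|\int_{\Omega=\rho}\frac{e^{ik\cdot x}\,dl}{|\nabla_k\Omega|}\Big|\lesssim\frac{\rho}{(1+\rho|x|)^{1/2}},\qquad
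\Big|\int e^{i(k\cdot x-t\Omega)}\chi\Big(\frac\Omega\rho\Big)dk\Big|\lesssim\frac{\rho^2}{(1+\rho|t|)^{1/2}} .
$$
{\rm(c)} For every $\eps>0$, $\ \|\nabla u\|_\infty\lesssim\eps\|u\|_\infty+\eps^{-1}\|\Omega^2u\|_\infty$.
\end{lemma}

\begin{proof}
(a) Substitute $p_j=2\sin(k_j/2)$. On $[0,1]$, the density of states of $\Omega^2$ then has the form $\frac1{4\pi}+sf(s)$ with $f$ smooth. The constant produces the logarithm. The second part contributes $\int_0^1f+E\int_0^1f(s)(s-E)^{-1}ds$, and the last integral is $O(\log(1/|E|))$ because $f$ is Lipschitz. The rest of the spectrum gives a function analytic near $0$.

(b) As $\rho\to0$, $\Omega(\rho k)/\rho\to|k|$ smoothly on annuli. The rescaled level curves are thus uniformly curved, and stationary phase gives the first bound. For $|x|\ge|t|/2$ the second bound follows by the coarea formula. For $|x|\le|t|/2$ the phase is non-stationary.

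(c) The one-dimensional lattice heat kernel is unimodal with maximum $\lesssim s^{-1/2}$. Hence $\|\nabla e^{-s\Omega^2}\|_{\infty\to\infty}\lesssim s^{-1/2}$. Apply this to $u=e^{-s\Omega^2}u+\int_0^se^{-s'\Omega^2}\Omega^2u\,ds'$ with $s=\eps^{-2}$.
\end{proof}

\section{Long waves in an arbitrary direction}\label{s3}

We begin with a formal computation that identifies the scales. We then construct a deterministic approximation, estimate its residual and state the theorem.

\subsection{The formal limit and its scales}

Solutions of the linearized system proportional to $e^{-izt}$ are governed by $\Omega^2-z^2-\sigma z^2\zeta$. The classical Born approximation replaces the random term by the self-energy
\begin{equation}\label{Sigma}
\Sigma(z)=\sigma^2z^4g(z),\qquad g(z)=g_0-\tfrac1{2\pi}\log(-iz),\qquad \Im z>0,
\end{equation}
cf.\ Lemma \ref{free}(a). For $|z|\sim\eps$ near the real axis, $\Re\Sigma$ is a dispersive term that exceeds the lattice dispersion by a logarithm. The term $\Im\Sigma$ is the Rayleigh damping and carries no logarithm.

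Let $n=(\cos\phi,\sin\phi)$ and $n^\perp=(-\sin\phi,\cos\phi)$. Put
$$
\beta=\tfrac1{12}(n_1^4+n_2^4),\quad \gamma=n_1^3+n_2^3,\quad L=\log\frac1\eps,\quad \Lambda=1+\frac{\sigma^2L}{2\pi\beta}.
$$
We use the variables
$$
X=\eps(n\cdot x-t),\qquad Y=\eps^2\Lambda^{1/2}\,n^\perp\!\cdot x,\qquad \tau=\eps^3\Lambda t .
$$
The ansatz $(\nabla q,\dot q)\approx\eps^2\Lambda\,(n,-1)A(X,Y,\tau)$ leads to the KP-II equation
\begin{equation}\label{kp}
\cL A=\gamma\,\partial_X(A^2),\qquad \cL:=2\partial_\tau+\beta\partial_X^3+\partial_X^{-1}\partial_Y^2 .
\end{equation}
This is the equation of \cite{PS}, whose amplitude is $A\cos\phi$. We abbreviate
$$
T=\frac1{\eps^3\Lambda},\qquad S=\eps^{1/2}\Lambda^{3/4},\qquad \delta=\frac{\sigma}{\Lambda^{1/2}} .
$$
Thus $T$ is the time scale, $S$ is the $\ell^2$ size of the wave, and
\begin{equation}\label{delta}
\delta^2=\sigma^2\eps^3T\le2\pi\beta/L .
\end{equation}

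Two difficulties arise that are absent for $\sigma=0$.
\begin{enumerate}
\item[\bf(D1)] The ansatz leaves the residual $\sigma\zeta\ddot q$, of size $\eps S$. Energy estimates tolerate only $o(S/T)$. The scattered wave must therefore be included in the approximation.
\item[\bf(D2)] The scattered wave has $\ell^2$ size $\delta S$, whereas the nonlinearity requires a supremum bound of order $\eps^2\Lambda$. Embedding inequalities miss this by a power of $\eps$.
\end{enumerate}

\subsection{The deterministic approximation in Fourier space}

For every real $A_0\in H^6(\R^2)$, the Duhamel form of \eqref{kp} has a global solution $A\in C(\R,H^6)$ with $A(0)=A_0$ \cite{Bou}. Fix $\tau_0>0$ and put
$$
\Theta=\sup_{-1\le\tau\le\tau_0+1}\|A(\tau)\|_{H^6}.
$$
Constants may depend on $\tau_0$, $\sigma_*$, the law of $\zeta_0$ and an upper bound for $\Theta$. They do not depend on $\eps$, $\sigma$ or $\phi$, and $\eps$ is always small. Let $(\xi,\eta)$ be dual to $(X,Y)$. For a small absolute constant $\kappa>0$, set
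\begin{equation}\label{alpha}
\nu=\eps^{2\kappa},\qquad \alpha=\eps^\kappa+\|\one_{\{|\xi|\le\eps^\kappa\}}A_0\|_{H^2},
\end{equation}
where the indicator acts as a Fourier multiplier. Then $\alpha\to0$ as $\eps\to0$ for every $A_0$, and $\alpha=O(\eps^{\kappa/2})$ for Schwartz functions.

\smallskip\noindent{\bf Notation.} For random $Z$ and deterministic $a\ge0$, we write $Z=\cO(a)$ if
$$
(\E|Z|^p)^{1/p}\le C_p\,\nu^{-K}a\qquad\text{for all }p<\infty,
$$
with an absolute exponent $K$, independent of $p$ and $\kappa$. In particular, $L$ and $\Lambda$ are $\cO(1)$. By Markov's inequality, $|Z|\le\nu^{-K-1}a$ outside an event of probability smaller than any power of $\eps$. Only finitely many $K$ occur, and we fix $\kappa$ so that $\eps^{1/6}\nu^{-K}\le\nu^3$ for all of them. The symbols $\lesssim$ and $O(\cdot)$ hide no powers of $\nu$ and no logarithms.
\smallskip

Let $\Pi$ be the Fourier projection onto $\{\nu\le|\xi|\le1/\nu,\ |\eta|\le1/\nu\}$. Let $\psi$ be a real Schwartz function with integral one and Fourier support in $[-1,1]$, and let $\psi_\nu(\tau)=\nu^{-2}\psi(\tau/\nu^2)$. With $I=[-\nu,\tau_0+1]$, define
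$$
Pf=e^{\tau}\,\psi_\nu*_\tau(e^{-\tau}f),\qquad B=P(\one_I\Pi A).
$$

\begin{lemma}\label{lemB}
The function $e^{-\tau}B$ has norm $O(\Theta)$ in $L^2(\R,H^6)$ and in $L^\infty(\R,H^6)$, and $\int_{-\infty}^0\|B\|_{H^6}^2d\tau\lesssim\nu$. For $0\le\tau\le\tau_0$,
$$
\|B-A\|_{H^2}+\|\cL B-\gamma\partial_X(B^2)\|_{L^2}\lesssim\alpha .
$$
\end{lemma}

\begin{proof}
The first claims follow from Young's inequality and the decay of $\psi$. On $I$ we have $\|(1-\Pi)\partial_X(A^2)\|_{H^2}\lesssim\nu$. Duhamel's formula gives $\|(1-\Pi)A\|_{H^2}\lesssim\alpha$, and \eqref{kp} gives $\|\partial_\tau\Pi A\|_{H^2}\lesssim1/\nu$. If $f$ is bounded with Lipschitz constant $O(1/\nu)$ on $I$, then $P(\one_If)=f+O(\nu)$ on $[0,\tau_0]$. With $f=\Pi A$ we get the bound on $B-A$.

Since $P$ commutes with $\cL$,
$$
\cL B=\gamma P\big(\one_I\Pi\partial_X(A^2)\big)+2P\big((\partial_\tau\one_I)\Pi A\big).
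$$
The last term is $O(\nu)$ on $[0,\tau_0]$, because $\partial I$ is at distance at least $\nu$ from this interval. In the first term, $\Pi\partial_X(A^2)=\partial_X((\Pi A)^2)+O(\alpha)$ in $L^2$. It remains to take $f=\partial_X((\Pi A)^2)$.
\end{proof}

The deterministic approximation is
$$
Q_x(t)=\eps\Lambda\,(\partial_X^{-1}B)(X,Y,\tau),\qquad t\in\R .
$$
To pass from $\R^2$ to $\Z^2$ we use
\begin{equation}\label{sample}
\eps^2\Lambda\,\|f(X,Y)\|_{\ell^2}\lesssim S\|f\|_{H^2}.
\end{equation}
This follows from the Sobolev inequality on unit squares, each of which contains $O(\eps^{-3}\Lambda^{-1/2})$ sample points. If $f$ has Fourier support in $\{|\xi|,|\eta|\le2/\nu\}$, the left side of \eqref{sample} equals $S\|f\|_{L^2}$ by Parseval's identity.

In time we use the Fourier--Laplace representation
$$
f(t)=\int_\R e^{-izt}\widehat f(\omega)\,d\omega,\qquad z=\omega+\frac iT .
$$
Functions of $(k,\omega)$, such as $\Sigma(z)$ or $\partial_t^{-1}=(-iz)^{-1}$, act as multipliers. The space-time spectrum of $Q$ lies in the set
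\begin{equation}\label{supp}
k=\eps\xi n+\eps^2\Lambda^{1/2}\eta n^\perp,\quad \nu\le|\xi|\le\tfrac1\nu,\quad|\eta|\le\tfrac1\nu,\quad|\omega-\eps\xi|\le\tfrac1{\nu^{2}T}.
\end{equation}
In particular $\omega\in J:=\{\eps\nu/2\le|\omega|\le2\eps/\nu\}$. For $N>0$, Lemma \ref{lemB} gives
\begin{equation}\label{QN}
\Big(\int_{\eps N\le|\omega|\le2\eps N}\|\widehat Q\|^2d\omega\Big)^{1/2}\lesssim\frac{T^{1/2}S}{\eps N(1+N)^6}.
\end{equation}
Applying the Cauchy--Schwarz inequality in $\omega$ at fixed $k$, we obtain for any multiplier $m$
\begin{equation}\label{mult}
\|(mQ)(t)\|=\cO\big(e^{t/T}\eps^{-1}S\sup|m|\big),
\end{equation}
with the supremum taken over \eqref{supp}. On that set, $z=\eps\xi+\cO(\eps^3)$ and
\begin{equation}\label{symb}
\begin{aligned}
\Omega^2&=\eps^2\xi^2+\eps^4\Lambda\eta^2-\beta\eps^4\xi^4+\cO(\eps^5),\\
\Sigma&=\sigma^2\eps^4\xi^4\Big(\frac L{2\pi}+g_0-\frac{\log|\xi|}{2\pi}+\frac i4\operatorname{sgn}\xi\Big)+\cO(\eps^6).
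\end{aligned}
\end{equation}

\subsection{Bounds on the residual}

Define the real functions
\begin{equation}\label{F}
F=\ddot Q+\Omega^2Q-\Sigma Q,\qquad \Res=F-\nabla^*\big((\nabla Q)^2\big).
\end{equation}
The symbol $\Omega^2-z^2-\Sigma$ of the map $Q\mapsto F$ is $\cO(\eps^4)$ on \eqref{supp}.

\begin{lemma}\label{lemres}
For $0\le t\le\tau_0T$ and $j=1,2,3$,
\begin{gather*}
\|(\nabla Q,\dot Q)-\eps^2\Lambda(n,-1)A\|\lesssim\alpha S,\qquad \|\Res\|\lesssim(\delta^2\Theta+\alpha)\,S/T,\\
\|\nabla Q\|_\infty+\eps^{1-j}\|\partial_t^jQ\|_\infty\lesssim\eps^2\Lambda .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\partial_t=-\eps\partial_X+\eps^3\Lambda\partial_\tau$, and each $\tau$-derivative of $B$ costs a factor $O(\nu^{-2})$. On the spectra of $B$ and $B^2$, both $\nabla_j$ and $-\nabla_j^*$ equal $\eps n_j\partial_X+\cO(\eps^2)$. Together with Lemma \ref{lemB}, \eqref{sample} and Sobolev embedding, this gives the first and third bounds. It also gives
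$$
\nabla^*\big((\nabla Q)^2\big)=-\eps^5\Lambda^2\gamma\,\partial_X(B^2)+\cO(\eps^4S)\quad\text{in }\ell^2 .
$$
Since $\beta+\sigma^2L/2\pi=\beta\Lambda$, the expansions \eqref{symb} yield
$$
F=-\eps^5\Lambda^2\cL B+O\big(\sigma^2\eps^3S\|B\|_{H^4}\big)+\cO(\eps^4S)\quad\text{in }\ell^2 .
$$
The middle term comes from the part of $\Sigma$ without the factor $L$, and is $O(\delta^2\Theta S/T)$. Subtract the two formulas and use Lemma \ref{lemB}.
\end{proof}

\subsection{The approximation theorem}

The relative error of a solution $q$ of \eqref{fpu} is
$$
\Err(t)=S^{-1}\big\|(\nabla q,\dot q)(t)-\eps^2\Lambda\,(n,-1)A(X,Y,\tau)\big\|_{\ell^2(\Z^2)} .
$$

\begin{theorem}\label{main}
For all $\tau_0,\Theta_0,p>0$ there are $C_0,\eps_0>0$ with the following property. Let $\eps\in(0,\eps_0)$, $\sigma\in[0,\sigma_*]$ and $\phi\in\R$. Let $A$ be the solution of \eqref{kp} with data $A_0\in H^6(\R^2)$, and suppose $\Theta\le\Theta_0$. There is an event of probability at least $1-\eps^p$ on which the following holds.

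{\rm(i)} Every solution of \eqref{fpu} with $(q,\dot q)(0)\in\ell^2\times\ell^2$ and $\Err(0)\le1$ exists on $[0,\tau_0T]$, and
$$
\sup_{0\le t\le\tau_0T}\Err(t)\le C_0\big(\sigma\Lambda^{-1/2}\Theta+\alpha+\Err(0)\big).
$$

{\rm(ii)} If $A_0\ne0$ and $\phi$ are fixed, there are $c_1,\eps_1>0$, depending also on $A_0$ and $\phi$, such that for $\eps<\eps_1$ these solutions satisfy
$$
\sup_{0\le t\le\tau_0T}\Err(t)\ge c_1\sigma\Lambda^{-1/2}-C_0\big(\alpha+\Err(0)\big).
$$
\end{theorem}

\begin{remark}
By Lemma \ref{lemres}, the deterministic data $(Q,\dot Q)(0)$ have $\Err(0)\lesssim\alpha$. For these data the error tends to zero for every $A_0\in H^6$, uniformly in $\sigma$, by \eqref{delta}. If $\sigma>0$ is fixed and $A_0\neq0$ is a Schwartz function, the error lies between two positive multiples of $(\log(1/\eps))^{-1/2}$. No zero-mass constraint is imposed on $A_0$.
\end{remark}

\section{Estimates for the random resolvent}\label{s4}

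This section follows the scheme of \cite{BDH}. Matrix concentration transfers an $\ell^4$ bound to the random resolvent. That bound controls the fluctuations, and a self-consistent equation identifies the mean.

Fix $\omega\in J$; all estimates are uniform in $\omega$. Put
$$
w=\sigma z^2,\qquad \lambda=|w|,\qquad \mu=|\Im z^2|=2|\omega|/T,\qquad \mu_1=\mu+\lambda^2L^3,
$$
$$
G=(\Omega^2-z^2M)^{-1},\quad G_*=(\Omega^2-z^2-\Sigma)^{-1},\quad D=\big(|\Omega^2-\omega^2|+\mu_1\big)^{1/2}.
$$
Then $\lambda=\cO(\eps^2)$, $\mu_1=\cO(\eps^4)$ and $1/\mu=\cO(\eps^{-4})$. Let $\one_x$ be the unit vector at the site $x$. Since the density of states is bounded near zero,
\begin{equation}\label{trace}
\|D^{-1}\one_x\|^2\lesssim L .
\end{equation}

The kernel of $G$ is symmetric, and
\begin{equation}\label{ward}
\Im\la h,Gh\ra=\Im z^2\,\la Gh,MGh\ra,\qquad\|G\|\le(m_*\mu)^{-1}.
\end{equation}
Conjugation by $e^{a\cdot x}$, $|a|\le1$, changes $\Omega^2$ by $O(|a|)$ in norm. A Neumann series therefore gives the Combes--Thomas bound \cite{CT}
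\begin{equation}\label{ct}
|G_{xy}|\lesssim\mu^{-1}e^{-c\mu|x-y|}
\end{equation}
for all configurations of masses.

Call a random set $\cB\subset\Z^2$ \emph{rare} if $\sup_x\PP(x\in\cB)\le C_p\eps^p$ for all $p$. Suppose that $|h|\le h_0$ pointwise, with $h_0$ deterministic. By \eqref{ct}, $|Gh|$ is bounded by a deterministic sequence of norm $\lesssim\mu^{-3}\|h_0\|$. Minkowski's inequality then gives, for every rare set,
\begin{equation}\label{rare}
\|\one_\cB Gh\|=\cO(\eps^{50}\|h_0\|).
\end{equation}

\begin{lemma}\label{l4}
$\|D^{-1}\|_{2\to4}^2=\|D^{-1}\|_{4/3\to2}^2=\cO(\eps^{-5/3})$.
\end{lemma}

\begin{proof}
Both quantities equal $\|D^{-2}\|_{4/3\to4}$, which we bound by the Stein--Tomas argument. Outside the shell $|\omega|/2\le\Omega\le2|\omega|$, the symbol of $D^{-2}$ is $O(\omega^{-2})$ and has integral $O(L)$. By interpolation, this part has norm $\cO(\eps^{-1})$.

By Lemma \ref{free}(b) and the coarea formula, the part in the shell has a kernel with $|\cK(x)|\lesssim L(1+|\omega||x|)^{-1/2}$. Write $\cK=\cK_1+\cK_2$, where $\cK_1$ is the restriction to $|x|\le\eps^{-7/3}$. Then
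$$
\|\cK_1\|_2=\cO(\eps^{-5/3}),\qquad\|\cK_1\|_1=\cO(\eps^{-4}),\qquad\|\cK_2\|_\infty=\cO(\eps^{2/3}).
$$
Young's inequality handles $\cK_1$. Convolution with $\cK_2=\cK-\cK_1$ has norm $\cO(\eps^{-4})$ on $\ell^2$ and $\cO(\eps^{2/3})$ from $\ell^1$ to $\ell^\infty$. Interpolation completes the proof.
\end{proof}

\begin{lemma}\label{apriori}
There is a rare set $\cB$ such that, for all $h\in\ell^2$ and $v=Gh$,
\begin{equation}\label{Dv}
\|Dv\|\lesssim\|D^{-1}h\|+\mu_1^{1/2}\|v\|+\mu^{-1/2}\|\one_\cB v\| .
\end{equation}
For deterministic $h$, we have $\|DGh\|=\cO(\|D^{-1}h\|)$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R^2)$ such that the functions $\chi_j(x)=\chi(\eps^7x-j)$, $j\in\Z^2$, satisfy $\sum_j\chi_j^2=1$. Then
$$
\sum_j\|[\Omega^2,\chi_j]u\|^2\lesssim\eps^{14}\|u\|^2\le\mu_1^2\|u\|^2 .
$$
Hence $\sum_j\|D^s\chi_ju\|^2\lesssim\|D^su\|^2$ for $s=0,2$, and for $s=1$ by interpolation.

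Let $a_x=D^{-1}\one_x$, and let $Z_j=\lambda\sum_x\zeta_xa_xa_x^*$, summed over $\operatorname{supp}\chi_j$. This operator acts on a deterministic space of dimension $d\lesssim\eps^{-14}$. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tro} states that independent centered self-adjoint $d\times d$ matrices $U_x$, with deterministic bounds $U_x^2\le C_x^2$, satisfy
$$
\PP\Big(\Big\|\sum U_x\Big\|\ge s\Big)\le2d\exp\Big(-\frac{s^2}{8\|\sum C_x^2\|}\Big).
$$
In our case, \eqref{trace} gives $\|\sum C_x^2\|\lesssim\lambda^2L\|D^{-2}\|\le L^{-2}$. Thus, for fixed $s>0$, the event $\|Z_j\|\ge s$ has probability $O(e^{-cL^2})$. Let $\cB$ be the union of the supports of those $\chi_j$ for which it occurs. This set is rare.

Since $\la u,\zeta v\ra=\sum_j\la\chi_ju,\zeta\chi_jv\ra$, we obtain
$$
\lambda|\la u,\zeta v\ra|\le Cs\|Du\|\|Dv\|+C\|u\|\|\one_\cB v\| .
$$
For small $s$, this implies $\|D^{-1}w\zeta v\|\le\frac14\|Dv\|+C\mu^{-1/2}\|\one_\cB v\|$. Now apply $D^{-1}$ to
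$$
(\Omega^2-\omega^2-i\mu_1)v=h+w\zeta v+(z^2-\omega^2-i\mu_1)v .
$$
The left side then has norm at least $2^{-1/2}\|Dv\|$, and \eqref{Dv} follows.

By \eqref{ward}, $m_*\mu\|v\|^2\le\|Dv\|\|D^{-1}h\|$. Inserting this in \eqref{Dv} gives
$$
\|Dv\|\lesssim(\mu_1/\mu)\|D^{-1}h\|+\mu^{-1/2}\|\one_\cB v\| .
$$
The last claim follows from $\mu_1/\mu=\cO(1)$, \eqref{rare} and $\|h\|\lesssim\|D^{-1}h\|$.
\end{proof}

\begin{lemma}\label{local}
For deterministic $f,h\in\ell^2$,
$$
\la f,(G-G_*)h\ra=\cO\big(\eps^{1/3}\|D^{-1}f\|\,\|D^{-1}h\|\big).
$$
\end{lemma}

\begin{proof}
Normalize $\|D^{-1}f\|=\|D^{-1}h\|=1$ and put $u=Gh$. By conjugation we may assume $\omega>0$. Lemma \ref{apriori} and \eqref{trace} give $G_{yy}=\cO(1)$, so the set $\cB'=\{y:|G_{yy}|>1/\eps\}$ is rare.

\smallskip\noindent i) \emph{Changing one mass.} Let $G'$ and $u'$ be obtained by replacing $\zeta_y$ with a value $\zeta'$ in the convex hull of its range. The resolvent identity gives
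\begin{equation}\label{rank}
u'_y=u_y+w(\zeta'-\zeta_y)G_{yy}u'_y=u_y+w(\zeta'-\zeta_y)G'_{yy}u_y .
\end{equation}
We use the first form for $y\notin\cB'$, and the second form with \eqref{ward} for $y\in\cB'$. This yields
\begin{equation}\label{uprime}
|u'_y|\le\big(2+\eps^{-3}\one_{\cB'}(y)\big)|u_y| .
\end{equation}

\noindent ii) \emph{Fluctuations.} The replacement changes $Z=\la f,Gh\ra$ by $w(\zeta'-\zeta_y)(G\bar f)_yu'_y$. Let $o_y$ be the supremum of the modulus of this change over $\zeta'$. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives
$$
\E|Z-\E Z|^p\le C_p\,\E\Big(\sum_yo_y^2\Big)^{p/2},\qquad p\ge2 .
$$
It extends to our infinitely many variables by conditioning on the masses outside a large box and using \eqref{ct}. By \eqref{uprime}, \eqref{rare} and Lemmas \ref{l4} and \ref{apriori},
$$
\Big(\sum_yo_y^2\Big)^{1/2}\lesssim\lambda\|G\bar f\|_4\|u\|_4+\eps^{-3}\|G\bar f\|\|\one_{\cB'}u\|=\cO(\eps^{1/3}).
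$$
Thus $Z-\E Z=\cO(\eps^{1/3})$. In particular, $G_{yy}-\tilde g=\cO(\eps^{1/3})$, where $\tilde g:=\E G_{00}=\cO(1)$.

\smallskip\noindent iii) \emph{The mean.} Take $\zeta'=0$ in \eqref{rank}. Then $u_y=(1+w\zeta_yG_{yy})u'_y$, and $u'_y$ is independent of $\zeta_y$. By ii) and \eqref{uprime},
$$
\E[\zeta_yu_y]=w\,\E[\zeta_y^2G_{yy}u'_y]=w\tilde g\,\E u_y+\cO\big(\lambda\eps^{1/3}(\E|u_y|^2)^{1/2}\big).
$$
We insert this in the expectation of $(\Omega^2-z^2)u=h+w\zeta u$. Since $\|u\|=\cO(\eps^{-2})$, we find
$$
(\Omega^2-z^2-w^2\tilde g)\,\E u=h+h_1,\qquad\|D^{-1}h_1\|=\cO(\eps^{1/3}).
$$
By \eqref{ward}, $\Im\tilde g\ge0$. Also $\Re w^2\ge0$ and $\Im w^2=\cO(\eps^2\mu)$. Therefore $\Im(z^2+w^2\tilde g)\ge\mu/2$. As $w^2\tilde g=\cO(\mu)$, the multiplier $\tilde G=(\Omega^2-z^2-w^2\tilde g)^{-1}$ satisfies $\|D\tilde GD\|=\cO(1)$. Hence
\begin{equation}\label{mean}
\la f,(\E G-\tilde G)h\ra=\cO(\eps^{1/3}).
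\end{equation}

\noindent iv) \emph{Identification of $\tilde g$.} Apply \eqref{mean} to multiples of $\one_0$. With Lemma \ref{free}(a), we get
$$
\tilde g=\tilde G_{00}+\cO(\eps^{1/3})=g(z)+\cO(\eps^{1/3}).
$$
Since $\Im g(z)>0$, we have $\|DG_*D\|=\cO(1)$ as before. The identity $\tilde G-G_*=w^2(\tilde g-g)\tilde GG_*$ now gives $\|D(\tilde G-G_*)D\|=\cO(\eps^{1/3})$.
\end{proof}

\section{Estimates for the scattered wave}\label{s5}

To overcome (D1), we solve the random linear problem exactly. Define the real functions $V$ and $r$ by $\widehat V=G\widehat F$ and $r=V-Q$. Then
\begin{equation}\label{V}
M\ddot V+\Omega^2V=F,\qquad \widehat r=(G-G_*)\widehat F=G(w\zeta-\Sigma)\widehat Q .
\end{equation}
Since $\|\widehat F\|=\cO(\eps^4\|\widehat Q\|)$, Lemma \ref{local} gives, for deterministic $f$,
\begin{equation}\label{weak1}
\la f,\widehat r\,\ra=\cO\big(\eps^{7/3}\|D^{-1}f\|\|\widehat Q\|\big).
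\end{equation}
Integration of the symbol at fixed $k$ shows that $\int_J\|D^{-1}f\|^2d\omega=\cO(\eps^{-1}\|f\|^2)$. By \eqref{QN}, $\int\|\widehat Q\|^2d\omega=\cO(\eps^{-5}S^2)$. Integrating \eqref{weak1} over $J$, we obtain
\begin{equation}\label{weak2}
\la f,\partial_t^jr(t)\ra=\cO\big(\eps^{j-2/3}e^{t/T}S\|f\|\big),\qquad -1\le j\le2,\quad t\in\R .
\end{equation}
These weak bounds determine the energy of $r$.

\begin{lemma}\label{scat}
For $j=0,1$ and $0\le t\le\tau_0T$,
$$
\eps^{-2j}\cE[\partial_t^jr](t)=\frac{\delta^2S^2}4\int_{-\infty}^{t/T}\big\||\partial_X|^{j+3/2}B\big\|_{L^2}^2d\tau+\cO(\eps^{1/3}S^2).
$$
\end{lemma}

\begin{proof}
Let $j=0$, and let $\cE_0$ be the energy $\cE$ with unit masses. We have
$$
\cE[r]=\cE[V]-\la\dot Q,M\dot V\ra-\la\Omega^2Q,V\ra+\cE[Q].
$$
All functions decay as $t\to-\infty$. From \eqref{F} and \eqref{V},
$$
\cE[V](t)=\int_{-\infty}^t\la F,\dot V\ra\,dt',\qquad M\dot V=\dot Q-\partial_t^{-1}\Sigma Q-\Omega^2\partial_t^{-1}r .
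$$
By \eqref{mult} and \eqref{weak2}, the following hold up to errors $\cO(\eps^{1/3}S^2)$:
$$
\cE[V]=\cE_0[Q]-\int_{-\infty}^t\la\Sigma Q,\dot Q\ra\,dt',\quad \la\dot Q,M\dot V\ra=\|\dot Q\|^2,\quad\la\Omega^2Q,V\ra=\|\nabla Q\|^2 .
$$
Hoeffding's inequality and Lemma \ref{lemres} give
$$
\cE[Q]-\cE_0[Q]=\cO(\|\dot Q\|_\infty\|\dot Q\|)=\cO(\eps^{3/2}S^2).
$$
The terms $\cE_0[Q]$ cancel, and only the integral remains. We evaluate it with \eqref{symb}. The real part of the leading symbol of $\Sigma$ is even in $\xi$, so it drops out against $\dot Q=-\eps\partial_XQ+\cO(e^{t/T}\eps^2S)$. Therefore
$$
-\la\Sigma Q,\dot Q\ra=\tfrac14\sigma^2\eps^3S^2\big\||\partial_X|^{3/2}B\big\|_{L^2}^2+\cO(e^{2t/T}\eps^5S^2).
$$
Integration and \eqref{delta} give the claim. For $j=1$, apply the same argument to $\eps^{-1}\partial_t(Q,V,F)$.
\end{proof}

We turn to (D2). The next estimate is deterministic. It uses the decomposition by distance to the dispersion surface that is familiar from \cite{Bou}. Note that $\mu$, $\mu_1$ and $\lambda$ change only by bounded factors on a dyadic range of $|\omega|$.

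\begin{lemma}\label{str}
Let $f\in L^2(\R,\ell^2)$ have its ordinary time Fourier transform supported in $J\cap\{\rho\le|\omega|\le2\rho\}$. With $D$ acting as a multiplier in $(k,\omega)$,
$$
\|f\|_{L^2_t\ell^\infty}\lesssim\rho^{1/2}\mu_1^{-1/4}\|Df\|_{L^2_t\ell^2}.
$$
\end{lemma}

\begin{proof}
It suffices to treat $\omega>0$. Outside $\rho/2\le\Omega\le3\rho$ we have $D^2\gtrsim\Omega^2+\rho^2$. For this part, the Cauchy--Schwarz inequality in $k$ gives the bound with the constant $L^{1/2}\le\rho^{1/2}\mu_1^{-1/4}$.

For the remaining part, take cutoffs $\chi_0\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(0,\infty)$, equal to one on $[-1,1]$ and $[1/2,3]$ respectively. Let $P_d$ be the multiplier $\chi_0((\Omega-\omega)/d)\chi(\Omega/\rho)$. By Lemma \ref{free}(b), the kernel of $P_dP_d^*$ is bounded by
$$
Cd\,(1+d|t|)^{-2}\rho^2(\rho|t|)^{-1/2}.
$$
The integral of this function in $t$ is $O(\rho^{3/2}d^{1/2})$. By Young's inequality and duality, $P_d$ maps $L^2_t\ell^2$ to $L^2_t\ell^\infty$ with norm $O(\rho^{3/4}d^{1/4})$.

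Split $f$ into the piece with $|\Omega-\omega|\le d_0:=\mu_1/\rho$ and the pieces with $d/2<|\Omega-\omega|\le d$, where $d=2d_0,4d_0,\dots$. On each piece $D^2\gtrsim\rho d$. The claim follows from
$$
\sum_{d\ge d_0}\rho^{3/4}d^{1/4}(\rho d)^{-1/2}\lesssim\rho^{1/2}\mu_1^{-1/4}.\qedhere
$$
\end{proof}

\begin{lemma}\label{sup}
$\displaystyle\Big(\int_0^{\tau_0T}\|\nabla\dot V\|_\infty^2dt\Big)^{1/2}\le\big(C+\cO(\eps^{1/6})\big)T^{-1/2}$.
\end{lemma}

\begin{proof}
For $|\omega|\sim\eps N$, put $\theta=\lambda^2/\mu$. By \eqref{delta},
\begin{equation}\label{theta}
\theta\lesssim\delta^2N^3,\qquad \theta L\lesssim N^3,\qquad\mu_1=\mu(1+\theta L^3).
\end{equation}

\noindent i) \emph{The norm of $\widehat r$.} By \eqref{symb}, $\|D\widehat Q\|=\cO(\eps^2\|\widehat Q\|)$. Lemma \ref{l4} then gives $\|\widehat Q\|_4^2=\cO(\eps^{7/3}\|\widehat Q\|^2)$. Up to errors $\cO(\eps^{1/3}\|\widehat Q\|^2)$, we have
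$$
\la\widehat V,M\widehat V\ra=\Big(1+\frac{\Im\Sigma}{\Im z^2}\Big)\|\widehat Q\|^2,\quad\la\widehat Q,M\widehat V\ra=\|\widehat Q\|^2,\quad\la\widehat Q,M\widehat Q\ra=\|\widehat Q\|^2 .
$$
The first relation is \eqref{ward} with $h=\widehat F$, combined with \eqref{weak1}. The second follows from $z^2M\widehat V=(z^2+\Sigma)\widehat Q+\Omega^2\widehat r$ and \eqref{weak1}. The third is Hoeffding's inequality. Moreover, $|\Im\Sigma|\lesssim\lambda^2$, because $|\Im g|\le1/4$ and $\mu L\le|z|^2$. Expanding $\la\widehat r,M\widehat r\,\ra$, we conclude that
\begin{equation}\label{r2}
\|\widehat r\,\|\le\big(C\theta^{1/2}+\cO(\eps^{1/6})\big)\|\widehat Q\| .
\end{equation}

\noindent ii) \emph{The norm of $D\widehat r$.} The function $Z=\|D^{-1}(\zeta\widehat Q)\|$ is convex in $\zeta$, and $\E Z^2\lesssim L\|\widehat Q\|^2$ by \eqref{trace}. Its Lipschitz constant for the $\ell^2$ distance is at most
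$$
\|D^{-1}\|_{4/3\to2}\|\widehat Q\|_4=\cO(\eps^{1/3}\|\widehat Q\|).
$$
By Talagrand's inequality \cite{Tal}, a convex $1$-Lipschitz function of independent, uniformly bounded variables has centered moments bounded independently of the number of variables. Thus $Z\le(CL^{1/2}+\cO(\eps^{1/3}))\|\widehat Q\|$. Also $|\Sigma|\mu_1^{-1/2}\lesssim\lambda$.

We apply \eqref{Dv} with $h=(w\zeta-\Sigma)\widehat Q$. By \eqref{rare} and \eqref{r2},
$$
\|D\widehat r\,\|\le\big(C\lambda L^{1/2}+C\mu_1^{1/2}\theta^{1/2}+\cO(\eps^{1/6}\mu^{1/2})\big)\|\widehat Q\| .
$$
The logarithms are now compensated exactly. Indeed, \eqref{theta} gives
$$
\mu_1^{-1/4}\big(\lambda L^{1/2}+\mu_1^{1/2}\theta^{1/2}\big)\lesssim\mu^{1/4}\big((\theta L)^{1/2}+(\theta L)^{3/4}\big)\lesssim\mu^{1/4}(1+N)^{9/4}.
$$

\noindent iii) \emph{Summation.} For $\rho=\eps N$ we have $\rho^{1/2}\mu^{1/4}\sim(\eps N)^{3/4}T^{-1/4}$. The scales satisfy the identity
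$$
\eps^{3/4}T^{-1/4}S=\eps^2\Lambda .
$$
Apply Lemma \ref{str} to the dyadic pieces of $e^{-t/T}\partial_t^jr$, and use ii) and \eqref{QN}. The random remainders are integrated and summed by Minkowski's inequality. For $j=1,3$ we obtain
$$
\|\partial_t^jr\|_{L^2(0,\tau_0T;\ell^\infty)}\le\big(C+\cO(\eps^{1/6})\big)\eps^{j+1}\Lambda T^{1/2}\sum_{N\in2^\Z}\frac{N^{j-1/4}}{(1+N)^{15/4}},
$$
and the sum converges. By Lemma \ref{lemres}, $\partial_t^jV$ obeys a bound of the same form.

Finally, Lemma \ref{free}(c) and \eqref{V} give
$$
\|\nabla\dot V\|_\infty\lesssim\eps\|\dot V\|_\infty+\eps^{-1}\|\partial_t^3V\|_\infty+\eps^{-1}\|\dot F\| .
$$
By \eqref{mult}, the last term is $\cO(\eps^3S)$ on $[0,\tau_0T]$, hence at most $1/T$. Since $\eps^3\Lambda T^{1/2}=T^{-1/2}$, the lemma follows.
\end{proof}

\section{Energy estimates for the remaining error}\label{s6}

We now prove Theorem \ref{main}.

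\smallskip\noindent i) \emph{The good event.} By \eqref{ward}, the remainders in Lemma \ref{scat} are Lipschitz in $t$, with a deterministic constant bounded by a fixed power of $1/\eps$. We apply Markov's inequality on a grid of polynomially many times, and also to Lemma \ref{sup}. This gives an event of probability at least $1-\eps^p$ on which the remainders in Lemma \ref{scat} are at most $\nu^2S^2$ for all $t\in[0,\tau_0T]$, and the remainder in Lemma \ref{sup} is at most one. From here on we work on this event.

Fix $\tau\in(0,\tau_0]$ and put
$$
b(t)=\|\nabla\dot V(t)\|_\infty,\qquad r_*=\sup_{0\le t\le\tau T}\big(\cE[r]+\eps^{-2}\cE[\dot r]\big)^{1/2}.
$$
Lemmas \ref{lemB}, \ref{scat} and \ref{sup} give, with constants independent of $\tau$,
\begin{equation}\label{good}
\int_0^{\tau T}b\,dt\lesssim\tau^{1/2},\qquad r_*\lesssim(\delta\Theta\tau^{1/2}+\alpha)S,\qquad\cE[r](0)^{1/2}\lesssim\alpha S .
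\end{equation}

\noindent ii) \emph{The modified energy.} Let $R=q-V$ and $\Gamma=(\nabla V)^2-(\nabla Q)^2$. By \eqref{fpu2}, \eqref{F} and \eqref{V},
$$
M\ddot R+\Omega^2R=\nabla^*\big(2\nabla V\,\nabla R+(\nabla R)^2+\Gamma\big)-\Res .
$$
With sums over all bonds, define
$$
\mathcal H=\cE[R]-\sum\Big(\nabla V(\nabla R)^2+\tfrac13(\nabla R)^3+\Gamma\,\nabla R\Big).
$$
Multiplying the equation by $\dot R$, we find
\begin{equation}\label{dH}
\frac{d\mathcal H}{dt}=-\sum\Big(\nabla\dot V(\nabla R)^2+\dot\Gamma\,\nabla R\Big)-\la\Res,\dot R\ra .
\end{equation}
Since $\ell^2\subset\ell^\infty$, we have $\|\nabla V\|_\infty\lesssim S$ and $\|\Gamma\|\lesssim Sr_*$. Moreover, $\dot\Gamma=2\nabla\dot V\,\nabla r+2\nabla Q\,\nabla\dot r$. Lemma \ref{lemres} therefore gives
$$
\|\dot\Gamma\|\lesssim(b+1/T)\,r_* .
$$

\noindent iii) \emph{The upper bound.} Let $y(t)=\sup_{[0,t]}\cE[R]^{1/2}$. As long as $y$ stays below a small fixed constant, the first two corrections in $\mathcal H$ are together at most $\frac12\cE[R]$ in modulus. We integrate \eqref{dH}, take the supremum and divide by the nondecreasing function $y$. For $t\le\tau T$, this gives
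$$
y(t)\lesssim y(0)+Sr_*+\int_0^t\Big(by+(b+1/T)\,r_*+\|\Res\|\Big)dt' .
$$
By Lemma \ref{lemres} and \eqref{good}, $y(0)\lesssim(\Err(0)+\alpha)S$. Gronwall's inequality yields
\begin{equation}\label{y}
y(\tau T)\lesssim\Big(\Err(0)+\alpha+\delta\Theta\,(\tau+S+\delta)\Big)S .
\end{equation}
The right side is $O(S)$, which tends to zero. Thus the smallness of $y$ persists, and the solution exists on $[0,\tau_0T]$. Since $q-Q=R+r$, part (i) of the theorem follows from \eqref{good}, \eqref{y} and Lemma \ref{lemres}.

\smallskip\noindent iv) \emph{The lower bound.} Let $A_0\neq0$. By continuity and Lemma \ref{lemB}, $\||\partial_X|^{3/2}B\|_{L^2}$ is bounded below on some interval $[0,\tau_1]$, uniformly for small $\eps$. For $\tau\le\tau_1$, Lemma \ref{scat} gives
$$
\cE[r](\tau T)^{1/2}\ge(c\,\delta\tau^{1/2}-\nu)S .
$$
Together with \eqref{y} and Lemma \ref{lemres}, this implies
$$
\Err(\tau T)\ge c'\delta\tau^{1/2}-C\delta(\tau+S+\delta)-C\big(\alpha+\Err(0)\big).
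$$
First fix $\tau$ so that $C\tau\le c'\tau^{1/2}/4$. Then take $\eps$ so small that $C(S+\delta)\le c'\tau^{1/2}/4$, which is possible by \eqref{delta}. This proves part (ii).\qed

\section{Discussion}\label{s7}

We close by describing when the scaling of \cite{HP,PS} remains correct, and by noting what is left open.

\subsection{The classical scaling}

Let $0\ne\Phi_0\in H^7(\R^2)$ be real, let $A_0=\partial_X\Phi_0$, and let $A$ be the corresponding solution of \eqref{kp}. Put $Y_0=\eps^2n^\perp\!\cdot x$. Let $q$ solve \eqref{fpu} with
$$
q(0)=\eps\Phi_0(X,Y_0),\qquad \dot q(0)=-\eps^2A_0(X,Y_0).
$$
The relative error of the classical approximation is
$$
\Err_0(t)=\eps^{-1/2}\big\|(\nabla q,\dot q)(t)-\eps^2(n,-1)A(X,Y_0,\eps^3t)\big\| .
$$

\begin{corollary}\label{cor}
Let $\sigma=\sigma(\eps)\in[0,\sigma_*]$. The following limits hold in probability as $\eps\to0$.

{\rm(i)} If $\sigma^2\log(1/\eps)\to0$, then $\sup_{0\le t\le\tau_0\eps^{-3}}\Err_0(t)\to0$.

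{\rm(ii)} If $\sigma^2\log(1/\eps)\to\infty$, in particular if $\sigma>0$ is fixed, then $\eps^3T\to0$ and
$$
\Err_0(T)\to\sqrt2\,\big\|(e^{-\beta\partial_X^3/2}-1)A_0\big\|_{L^2}>0 .
$$
\end{corollary}

\begin{proof}
(i) Here $\Lambda\to1$. Hence $\Lambda A(X,\Lambda^{1/2}Y_0,\Lambda\tau)\to A(X,Y_0,\tau)$ in $C([0,\tau_0],H^2)$. By Taylor's formula and \eqref{sample}, $\Err(0)\to0$. Apply Theorem \ref{main} on $[0,2\tau_0]$ and use \eqref{sample} again.

(ii) Here $\Lambda\to\infty$. Let $A^\eps$ solve \eqref{kp} with data $A_0^\eps(X,Y)=\Lambda^{-1}A_0(X,\Lambda^{-1/2}Y)$. Then $\|A^\eps_0\|_{H^6}\lesssim\Lambda^{-3/4}$. The standard energy inequality $|\frac d{d\tau}\|A^\eps\|_{H^6}|\lesssim\|A^\eps\|_{H^6}^2$ gives $\Theta\lesssim\Lambda^{-3/4}$ for $\tau_0=1$. For this profile, $\alpha\lesssim\eps^\kappa$ and $\Err(0)\lesssim\eps$. By Theorem \ref{main}, the absolute error at $t=T$ is, with high probability, at most
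$$
C(\delta\Lambda^{-3/4}+\eps^\kappa)S=o(\eps^{1/2}).
$$
Since $\|\partial_X^{-1}\partial_Y^2A_0^\eps\|_{H^2}\lesssim\Lambda^{-7/4}$, Duhamel's formula gives
$$
A^\eps(1)=e^{-\beta\partial_X^3/2}A_0^\eps+O(\Lambda^{-3/2})\quad\text{in }H^2 .
$$
By \eqref{sample}, it follows that
$$
(\nabla q,\dot q)(T)=\eps^2(n,-1)\big(e^{-\beta\partial_X^3/2}A_0\big)(X,Y_0)+o(\eps^{1/2})\quad\text{in }\ell^2 .
$$
On the other hand, $A(\eps^3T)\to A_0$ in $H^2$. Finally, $\eps^{3/2}\|f(X,Y_0)\|\to\|f\|_{L^2}$ for every $f\in H^2$, by \eqref{sample} with $\Lambda=1$ and the density of band-limited functions.
\end{proof}

\subsection{Open problems}

For fixed $\sigma>0$, Lemma \ref{scat} shows that the scattered wave carries an energy fraction of order $1/\log(1/\eps)$ at times of order $T$. Formally, this fraction is of order one at times of order $\eps^{-3}$, where \eqref{symb} suggests a KP-II equation with a damping term $|\partial_X|^3A$. Our proof does not reach that scale, because Lemma \ref{sup} relies on \eqref{delta}. We have not optimized the exponent $\kappa$. Random springs of fixed contrast are not covered either, since they lack the small factor $z^2$ that multiplies the disorder in Section \ref{s4}.

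\end{document}
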